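\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[Highest weight vectors and the companion matrix]{Highest weight vectors for the adjoint action of $\GL_n$ and the companion matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\GL_n$ act by conjugation on $\g=\gl_n$, over an algebraically closed field $k$ of any characteristic. Tange showed that certain Jacobian minors of the fundamental invariants are $k[\g]^G$-bases for the highest weight vectors in $k[\g]$ of weight $(t,0,\ldots,0,-1,\ldots,-1)$ and of the dual weight, and that their nontrivial linear combinations are irreducible. For five of these weights he also treated all multiples. We prove these theorems by linear algebra, unique factorisation and the Nullstellensatz. The Jacobian matrix in question conjugates a generic matrix into companion form, and in the resulting coordinates the highest weight vectors of weight $(t,0,\ldots,0,-1,\ldots,-1)$ are the alternating $t$-linear forms.
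\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field and consider the conjugation action of $G=\GL_n$ on the polynomial functions on $\g=\gl_n$. The highest weight vectors of weight $\lambda$ make up a module $k[\g]^U_\lambda$ over the invariants, and one would like to write down a basis. In \cite[Thm.~1]{T1} Tange did this for two families of weights $\lambda^t$ and $\mu^t$, and in \cite[Thm.~2]{T1} for the multiples of five of them, extending his work with Premet \cite[Sect.~5]{PrT}. Our aim is an elementary proof of both theorems in their full generality.

The proofs in \cite{T1} are dimension counts on the nilpotent cone $\mathcal N$. By theorems of Kostant \cite{Kos} and, in positive characteristic, Donkin \cite{Don1,Don2}, the module $k[\g]^U_\lambda$ is free, its reduction modulo the invariants of positive degree is $k[\mathcal N]^U_\lambda$, and its rank is a zero weight multiplicity. One finds this multiplicity by counting tableaux, checks independence on $\mathcal N$ by computing at special matrices, and applies the graded Nakayama Lemma. The closest earlier work is the sequel \cite{T2}, which gives a shorter proof of the basis statements for a larger class of weights. There independence is deduced from the bideterminant basis, by means of the birational map $x\mapsto(xe_1|\cdots|x^{n-1}e_1)$ on $\mathcal N$. Spanning still comes from the theorems of Kostant and Donkin and a count of tableaux. The spanning sets for general weights in \cite{T3,DT} also pass through $\mathcal N$, and use good filtrations.

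We need none of this theory, because we prove spanning directly. We use the analogue of Tange's map on all of $\g$, which is the classical normal form of a matrix with a cyclic vector. It has been applied to invariants by Ra\"is \cite{Ra}, among others, and recently by Elmer \cite{El}, whose result amounts to the case $t=n-1$ of Theorem~\ref{thm.alg} below. In this normal form a highest weight vector becomes a function of an invertible $(n-1)\times(n-1)$ matrix, with invariant coefficients. The point of this paper is that for the weights at hand a single row operation shows this function to be a polynomial. One can then read off what it is, and no dimension has to be known in advance.

Section~\ref{s.prelim} contains the notation and two lemmas on functions of the rows of a matrix. In Section~\ref{s.semiinvs} we change coordinates and deduce the two theorems. These sections use no result from the papers cited above. In Section~\ref{s.general} we indicate what the method gives for other weights.

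\section{Preliminaries}\label{s.prelim}
The field $k$ is algebraically closed of arbitrary characteristic, and $n\ge2$. We write $B$ and $U$ for the upper triangular and upper unitriangular subgroups of $G=\GL_n$, and $e_1,\ldots,e_n$ for the standard basis of $k^n$. The matrix entries on $\g=\gl_n$ are $\xi_{ij}$, and $\partial_{ij}=\partial/\partial\xi_{ij}$. The fundamental invariants $s_j\in k[\g]^G$ are given by
$$\det(1+zx)=1+s_1(x)z+\cdots+s_n(x)z^n.$$
The action on functions is $(g\cdot f)(x)=f(g^{-1}xg)$. So for $\lambda\in\mathbb Z^n$ with coordinate sum zero, $k[\g]^U_\lambda$ consists of the $f\in k[\g]$ with
\begin{equation}\label{eq.semi}
f(bxb^{-1})=b_{11}^{-\lambda_1}\cdots b_{nn}^{-\lambda_n}f(x)\qquad(b\in B,\ x\in\g).
\end{equation}
These are the \emph{highest weight vectors}, or \emph{$B$-semi-invariants}, of weight $\lambda$. As \eqref{eq.semi} is automatic for scalar $b$, it need only be checked when $b_{11}=1$.

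In the rest of this section $R$ is a polynomial ring over $k$ in finitely many variables and $Y$ is an $m\times m$ matrix of further variables, with rows $y_1,\ldots,y_m$. A multilinear form is \emph{alternating} if it vanishes whenever two arguments are equal. Recall that for $1\le t\le m$ the alternating $t$-linear forms in the last $t$ rows, with coefficients in $R$, have as an $R$-basis the $t\times t$ minors in those rows.

\begin{lem}\label{lem.irr}
Every nontrivial $k$-linear combination $\omega$ of these minors is irreducible. In particular $\det Y$ is irreducible.
\end{lem}

\begin{proof}
Suppose $\omega=\omega'\omega''$ with both factors nonconstant. Since $\omega$ has degree one in each of the $t$ rows, each of them occurs in exactly one factor. Take a row $y_i$ occurring in $\omega'$ and a row $y_l$ occurring in $\omega''$. Substituting $y_l$ for $y_i$ merely renames variables in $\omega'$ and does not affect $\omega''$, so the product stays nonzero. But $\omega$ is alternating.
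\end{proof}

We say that $F\in R[Y][(\det Y)^{-1}]$ has \emph{type} $a\in\mathbb Z^m$ if
$$F(hY)=h_{11}^{a_1}\cdots h_{mm}^{a_m}F(Y)\qquad\text{for all upper triangular }h\in\GL_m.$$
Equivalently, $F$ is homogeneous of degree $a_i$ in $y_i$ for each $i$, and is unchanged when a multiple of a row is added to a row above it. For example, the $t\times t$ minors in the last $t$ rows have type $(0^{m-t},1^t)$, where exponents denote repetition. The next lemma is a form of the familiar fact that the induced $\GL_m$-modules attached to partitions are polynomial.

\begin{lem}\label{lem.pol}
If $F$ has type $a$ and all $a_i\ge0$, then $F\in R[Y]$.
\end{lem}

\begin{proof}
Take $e\ge0$ minimal with $H=(\det Y)^eF\in R[Y]$, and suppose $e>0$. Then $H$ is homogeneous of degree $a_i+e>0$ in $y_i$ for each $i$, so it vanishes on all matrices with a zero row. In a singular matrix some row lies in the span of the rows below it, and this row can be made zero without changing the value of $H$. So $H$ vanishes wherever $\det Y$ does. By the Nullstellensatz the irreducible polynomial $\det Y$ divides $H$, which contradicts the minimality of $e$.
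\end{proof}

\section{The basic semi-invariants}\label{s.semiinvs}
From now on $m=n-1$. For $1\le t\le m$ and a $t$-element subset $I$ of $\{2,\ldots,n\}$, the weights and functions of \cite{T1} are
\begin{align*}
\lambda^t&=(t,0^{m-t},(-1)^t),&u_{t,I}&=\det(\partial_{1i}s_j)_{n-t<i\le n,\ j\in I}\,,\\
\mu^t&=(1^t,0^{m-t},-t),&v_{t,I}&=\det(\partial_{in}s_j)_{1\le i\le t,\ j\in I}\,.
\end{align*}
Since $s_1$ is the trace, the Jacobian matrix of $s=(s_1,\ldots,s_n)$ with respect to the first row has the block form
$$M=(\partial_{1i}s_j)_{1\le i,j\le n}=\begin{pmatrix}1&w\\0&Y\end{pmatrix},$$
with $w$ a row of length $m$ and $Y$ an $m\times m$ matrix. The $u_{t,I}$ are the $t\times t$ minors in the last $t$ rows of $Y$. Put $d=\det M=\det Y$ and $R=k[s_1,\ldots,s_n]$. Part (i) below shows that $R$ and $Y$ are as in Section~\ref{s.prelim}.

\begin{prop}\label{prop.coord}\
\begin{enumerate}
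\item[(i)] The $s_j$ and the entries of $w$ and $Y$ are algebraically independent, and $k[\g][d^{-1}]=R[w,Y][d^{-1}]$.
\item[(ii)] Let $\lambda=(a_1+\cdots+a_m,-a_1,\ldots,-a_m)$ with all $a_i\ge0$. Then $k[\g]^U_\lambda$ is the set of elements of $R[Y]$ of type $a$. Moreover $k[\g]^G=R$.
\end{enumerate}
\end{prop}

\begin{proof}
(i). Let $x\in\g$, let $M_1,\ldots,M_n$ be the columns of $M(x)$ and put $M_{n+1}=0$. The derivative $\partial_{1i}\det(1+zx)$ is $z$ times the $(1,i)$ cofactor of $1+zx$. So $\sum_jz^{j-1}M_j$ is the first column of the adjugate of $1+zx$, and multiplying it by $1+zx$ gives $\det(1+zx)e_1$. Comparing coefficients we get
\begin{equation}\label{eq.rec}
M_1=e_1,\qquad xM_j=s_j(x)e_1-M_{j+1}\quad(1\le j\le n).
\end{equation}
For $\sigma\in k^n$ let $C(\sigma)$ be the companion matrix with $C(\sigma)e_j=\sigma_je_1-e_{j+1}$, where $e_{n+1}=0$. Expanding $\det(1+zC(\sigma))$ along the first row gives $s(C(\sigma))=\sigma$, and \eqref{eq.rec} gives
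\begin{equation}\label{eq.conj}
xM(x)=M(x)C(s(x)).
\end{equation}
Let $P=\{p\in G\mid pe_1=e_1\}$. We claim that the morphism
\begin{equation}\label{eq.iso}
k^n\times P\to\{x\in\g\mid d(x)\ne0\},\qquad(\sigma,p)\mapsto pC(\sigma)p^{-1}
\end{equation}
is well defined, with inverse $x\mapsto(s(x),M(x))$. If $x=pC(\sigma)p^{-1}$, then $s(x)=\sigma$ and $xp=pC(\sigma)$. So the columns of $p$ obey the recursion \eqref{eq.rec}, whence $M(x)=p$ and $d(x)\ne0$. The other composite is the identity by \eqref{eq.conj}. Taking coordinate rings in \eqref{eq.iso} gives (i).

(ii). Under \eqref{eq.iso} conjugation by $P$ becomes left multiplication on $P$. So conjugation by $b=\left(\begin{smallmatrix}1&c\\0&h\end{smallmatrix}\right)\in B$ is given in the new coordinates by
$$(s,w,Y)\mapsto(s,\,w+cY,\,hY).$$
Hence the elements of $R[Y]$ of type $a$ satisfy \eqref{eq.semi}. Conversely, let $f\in k[\g]^U_\lambda$ and view it in $R[w,Y][d^{-1}]$. For $Y$ invertible, $cY$ runs over all row vectors, so taking $h=1$ shows that $f$ does not involve $w$. Taking $c=0$ shows that $f$ has type $a$. By Lemma~\ref{lem.pol} it lies in $R[Y]$. Finally, the case $a=0$ gives $R\subseteq k[\g]^G\subseteq k[\g]^B=R$.
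\end{proof}

\begin{rem}
Equation \eqref{eq.rec} is one column of the classical Faddeev--LeVerrier recursion; see also \cite[Sect.~2]{T2}. For $\sigma=0$ the isomorphism \eqref{eq.iso} is, up to signs, that of \cite[Lem.~1]{T2}, and the localisation of $k[\mathcal N]^U$ at $d$ is studied in \cite[Sect.~5]{T2}.
\end{rem}

As in \cite{T1}, the statements about $\mu^t$ will follow by symmetry. Let $\varphi$ be the reflection of a square matrix in its antidiagonal. It reverses products, preserves the characteristic polynomial, and maps $B$ to itself, reversing the diagonal. So $f\mapsto f\circ\varphi$ is an $R$-algebra automorphism of $k[\g]$, and by \eqref{eq.semi} it maps $k[\g]^U_{r\lambda^t}$ onto $k[\g]^U_{r\mu^t}$ for all $r\ge0$. It sends $\partial_{1i}s_j$ to $\partial_{n+1-i,n}s_j$, and hence $u_{t,I}$ to $\pm v_{t,I}$. In the two proofs below we therefore consider only $\lambda^t$.

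\begin{thm}[{Tange \cite[Thm.~1]{T1}}]\label{thm.basis}
Let $1\le t\le n-1$ and let $I$ run over the $t$-element subsets of $\{2,\ldots,n\}$.
\begin{enumerate}
\item[(i)] The $k[\g]^G$-modules $k[\g]^U_{\lambda^t}$ and $k[\g]^U_{\mu^t}$ are free with bases $(u_{t,I})_I$ and $(v_{t,I})_I$ respectively.
\item[(ii)] Every nontrivial $k$-linear combination of either basis is a $B$-semi-invariant of the corresponding weight and is irreducible in $k[\g]$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). By Proposition~\ref{prop.coord}, $k[\g]^U_{\lambda^t}$ consists of the elements of $R[Y]$ of type $(0^{m-t},1^t)$. These include the $u_{t,I}$. Any such element involves only the last $t$ rows and is linear in each of them. It vanishes when two of them are equal, since we may subtract the lower from the upper. So it is an alternating $t$-linear form, and thus a unique $R$-linear combination of the minors $u_{t,I}$.

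(ii). Let $u$ be such a combination. It has weight $\lambda^t$ by (i). Suppose $u=fg$ with $f,g\in k[\g]$. By Lemma~\ref{lem.irr}, $u$ and $d$ are irreducible in the polynomial ring $R[w,Y]$. So in $R[w,Y][d^{-1}]$ the element $u$ is prime or a unit, and the units are the $\gamma d^e$ with $\gamma\in k^\times$, $e\in\mathbb Z$. This ring contains $k[\g]$, so we may assume $g=\gamma d^e$. Now take degrees in the $\xi_{ij}$. As $u_{t,I}$ is homogeneous of degree $\sum_{j\in I}(j-1)$ and $d=u_{m,\{2,\ldots,n\}}$, we have $0<\deg u\le\deg d$. Since $g$ is a polynomial, $e\ge0$. If $e=0$, then $g$ is constant. If $e>0$, then $\deg g\ge\deg u$ and $f$ is constant.
\end{proof}

\begin{thm}[{Tange \cite[Thm.~2]{T1}}]\label{thm.alg}
Let $t\in\{1,n-2,n-1\}$ with $t\ge1$. Then $\bigoplus_{r\ge0}k[\g]^U_{r\lambda^t}$ and $\bigoplus_{r\ge0}k[\g]^U_{r\mu^t}$ are polynomial algebras over $k[\g]^G$, freely generated by the $u_{t,I}$ and the $v_{t,I}$ respectively.
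\end{thm}

\begin{proof}
A form of degree $r$ over $R$ in the $u_{t,I}$ has weight $r\lambda^t$, and these weights are distinct. So we must show that each $F\in k[\g]^U_{r\lambda^t}$ is given by exactly one such form. By Proposition~\ref{prop.coord}, $F$ is an element of $R[Y]$ of type $(0^{m-t},r^t)$.

If $t=1$, this says that $F$ is a form of degree $r$ in the variables of the last row, and these are the $u_{1,I}$.

If $t=m$, the only $u_{t,I}$ is $d$. The quotient $F/d^r$ has type $0$, so it lies in $R$ by Lemma~\ref{lem.pol}.

If $t=m-1$, then $F/d^r$ has type $(-r,0,\ldots,0)$. Put $Z=\varphi(Y)^{-1}$. The map $Y\mapsto Z$ is an automorphism of the algebraic group $\GL_m$, so we may use $Z$ instead of $Y$ as our matrix of variables. This automorphism preserves the upper triangular group, reversing and inverting the diagonal. So with respect to $Z$ the type of $F/d^r$ is $(0,\ldots,0,r)$. By Lemma~\ref{lem.pol}, $F/d^r$ is a form of degree $r$ in the variables of the last row of $Z$, necessarily unique. By Cramer's rule these variables are the $\pm u_{m-1,I}/d$. Now multiply by $d^r$.
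\end{proof}

\section{The method for other weights}\label{s.general}
Proposition~\ref{prop.coord}(ii) and the symmetry $\varphi$ cover all dominant weights $\lambda$ of coordinate sum zero with $\lambda_2\le0$ or $\lambda_{n-1}\ge0$. This is the class of weights treated in \cite{T2}.

For $\GL_3$ there are no others. Here
$$Y=\begin{pmatrix}-\xi_{21}&\xi_{23}\xi_{31}-\xi_{21}\xi_{33}\\-\xi_{31}&\xi_{21}\xi_{32}-\xi_{22}\xi_{31}\end{pmatrix}.$$
If $F$ has type $(a_1,a_2)$ with $0\le a_1\le a_2$, then $F/d^{a_1}$ is a form of degree $a_2-a_1$ in the last row, by Lemma~\ref{lem.pol}. So the products of $d^{a_1}$ with the monomials of that degree in $\xi_{31}$ and $\xi_{21}\xi_{32}-\xi_{22}\xi_{31}$ are a $k[\g]^G$-basis of $k[\g]^U_{(a_1+a_2,-a_1,-a_2)}$. This is the basis of \cite[Prop.~2(i)]{T1}.

For general $n$, the polynomials in $k[Y]$ of a given type are described by standard monomial theory \cite[Thm.~3.3]{DEP}. Inserting that description into Proposition~\ref{prop.coord}(ii) gives the bases of products of the $u_{t,I}$ found in \cite[Sect.~3]{T2}, again without a dimension count.

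Outside this class of weights denominators do occur. For $n=4$ the semi-invariant $\xi_{31}\xi_{42}-\xi_{32}\xi_{41}$ has weight $(1,1,-1,-1)$. Its type is $(-1,1,1)$, so it does not lie in $R[Y]$. Our argument does not determine $k[\g]^U_\lambda$ for such weights.

\end{document}
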